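\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=30mm]{geometry}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fb}{\overline{\mathbb{F}}_q}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\e}{\epsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{propn}[theorem]{Proposition}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Girth and word probabilities in finite simple groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Cayley graph of a finite simple classical group of large dimension $n$ over $\F_q$, on a fixed number of random generators, has girth at least a constant times $n\log(2+q/n)$. For symmetric groups we obtain a constant times $\sqrt{n\log n}$. These results come from new bounds on the probability that a word of length $\ell$ takes the value 1. One of them has the optimal exponent $1/\ell$ and solves a problem of Liebeck and Shalev. Another applies to words much longer than the dimension.
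\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group and let $S$ be a sequence of $k\ge2$ independent uniformly random elements of $G$. By the girth of the Cayley graph $\Gamma(G,S)$ we mean the length of a shortest non-trivial reduced word which takes the value 1 on $S$. It is always $O(\log|G|)$, and for simple groups this is expected to be the true order of magnitude.

Write $Cl_n(q)$ for a simple classical group over $\F_q$ whose natural module has dimension $n$. Two lower bounds on its random girth are known. Gamburd, Hoory, Shahshahani, Shalev and Vir\'ag \cite[Thm. 4]{GHSSV} obtained $(1-o(1))\log_{2k-1}q$ for fixed $n$. Liebeck and Shalev \cite[Thm. 1]{LS} treated unbounded rank and obtained $B(k)n$, with $B(k)>0$. Our first result gives the product of these two orders of magnitude as soon as $q\ge n^{1+\e}$.

\begin{theorem}\label{girth}
There are absolute constants $c,N>0$ such that the following holds. Fix $k\ge2$ and let $G=Cl_n(q)$ with $n\ge N$. As $|G|\to\infty$, with probability tending to $1$ the girth of $\Gamma(G,S)$ exceeds
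\[
\frac{c}{\log k}\; n\log\Big(2+\frac qn\Big).
\]
\end{theorem}

Thus the girth is superlinear in $n$ whenever $q/n\to\infty$. For fixed $\e>0$ and $q\ge n^{1+\e}$, it exceeds $\sqrt{\log|G|}$ by a factor of order at least $\sqrt{\log q}$.

For symmetric groups, a bound of order $\sqrt{n\log n}$ was stated in \cite[Thm. 3]{GHSSV}. Eberhard \cite{Eb} found a gap in the proof, established the order $n^{1/3}$, and suggested that the original bound should be recoverable. It was recovered for directed cycles in \cite[Thm. 2]{LS}. We prove it for all cycles.

\begin{theorem}\label{sym}
Fix $k\ge2$ and let $G=S_n$ or $A_n$. As $n\to\infty$, with probability tending to $1$ the girth of $\Gamma(G,S)$ exceeds $c\sqrt{\log_k|G|}$, where $c>0$ is an absolute constant.
\end{theorem}

Both theorems are deduced from estimates for the probability $P_G(w)$ that a word $w\in F_k$ takes the value 1 on $S$. Throughout, $w$ is reduced and has length $\ell\ge1$. Improving on Larsen and Shalev \cite{LaS}, Liebeck and Shalev \cite[Thm. 4]{LS} proved that $P_G(w)\le|G|^{-1/((2+\e)\ell)}$ for $G=Cl_n(q)$ and $n\ge c(\e)\ell$. They posed the problem of replacing $2+\e$ by $1+\e$. The next theorem solves it.

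\begin{theorem}\label{short}
There is an absolute constant $C\ge 1$ such that for every $G=Cl_n(q)$ and every $w$,
\[
P_G(w)\le |G|^{-\frac1\ell+\frac Cn}.
\]
In particular, $P_G(w)\le|G|^{-\frac1{(1+\e)\ell}}$ whenever $n\ge C(1+\frac1\e)\ell$.
\end{theorem}

The exponent is optimal, since $P_G(x^\ell)=|G|^{-1/\ell+o(1)}$ for fixed $\ell$ and $n\to\infty$ (see \cite[Sec. 1]{LS}). Theorem \ref{short} says nothing when $\ell\ge n$. The gain in Theorem \ref{girth} comes from a different estimate, which has no such restriction.

\begin{theorem}\label{long}
There is an absolute constant $N$ such that for every $G=Cl_n(q)$ with $n\ge N$ and every $w$,
\[
P_G(w)\le (2\ell/q)^{n/11}.
\]
\end{theorem}

The exponent has the right order. If $\ell>n$ and $\ell$ divides $q-1$, then $SL_n(q)$ contains a diagonal matrix with distinct eigenvalues and order dividing $\ell$, so $P_{PSL_n(q)}(x^\ell)\ge q^{-n}$.

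For symmetric groups we prove the following.

\begin{propn}\label{perm}
For $0<\e<1$ there is a constant $C(\e)$ such that for all $n$ and $w$,
\[
P_{S_n}(w)\le\Big(\frac{C(\e)\,\ell^{9/5}}{n}\Big)^{\lfloor(1-\e)n/\ell\rfloor}.
\]
\end{propn}

For fixed $w$ this gives $P_{S_n}(w)\le(n!)^{-1/\ell+o(1)}$, which is again attained by $x^\ell$. In \cite[Prop. 5]{LS} the exponent is $1/(2\ell)$ and $w$ must be positive. For Theorem \ref{sym} it is essential that $9/5<2$.

We do not reach the expected girth of order $\log|G|$. For $q=O(n)$, Theorem \ref{girth} has the same order as the bound in \cite{LS}. For $S_n$, the expected girth would imply that every law has length at least of order $n\log n$, whereas only linear bounds are known \cite{BMM}.

Finally, we record two consequences which sharpen \cite[Cors. 6, 7]{LS}. In both, $H$ is a group with $k$ generators satisfying a non-trivial relation of length $\ell$.

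\begin{corol}\label{rep}
There are absolute constants $C',N$ such that, for every simple algebraic group $\mathbf G$ of rank $r\ge N$ over an algebraically closed field,
\[
\dim{\rm Hom}(H,\mathbf G)\le k\dim\mathbf G-\max\Big\{\frac{\dim\mathbf G}{\ell}-C'r,\ \frac r{11}\Big\}.
\]
\end{corol}

\begin{corol}\label{growth}
The number of subgroups of index $n$ in $H$ is at most $(n!)^{k-1-\frac1\ell+o(1)}$.
\end{corol}

\section{Proof of Theorem \ref{short}}

We follow trajectories of vectors, as in \cite{Eb,LS}, and keep track of the known domain of each letter, as in Eberhard and Jezernik \cite[Sec. 3]{EJ}. This is enough when no generator accounts for more than half of $w$. The new point is the treatment of a dominant generator: we condition on its value, and offset the effect of its eigenspaces against the size of its centralizer.

Write $G=\Omega/Z$, where $\Omega$ is the special linear, special unitary, symplectic or derived orthogonal group on $V=\F_Q^n$, and $Z$ is its group of scalars. Here $Q=q^2$ in the unitary case and $Q=q$ otherwise. For orthogonal groups of odd dimension we take $q$ odd. Let $I$ be the full isometry group, which is $GL_n(q)$ in the linear case. Put $\theta=1$ in the linear case and $\theta=2$ otherwise. Then
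\[
|Z|\le n,\qquad |I:\Omega|\le Q^2,\qquad \log_Q|G|=n^2/\theta+O(n).
\]
All implied constants are absolute. The \emph{norm} of $v$ is the value of the quadratic form in the orthogonal case, and $(v,v)$ in the unitary and symplectic cases.

\begin{lemma}\label{witt}
Let $g\in I$ be uniform, let $D\le V$ have dimension $d$ with $\theta d\le n-3$, and let $u\notin D$. Conditionally on $g|_D$, the vector $gu$ takes any given value with probability at most $Q^{-n+(\theta-1)d+3}$.
\end{lemma}

\begin{proof}
In the linear case $gu$ is uniform on $V\setminus gD$, and the claim follows. Otherwise, by Witt's lemma, $gu$ is uniform among the vectors outside $gD$ which lie in a certain coset of $(gD)^\perp$ and have the same norm as $u$. The space $(gD)^\perp$ has a non-degenerate subspace of dimension at least $n-2d\ge3$, so it contains a hyperbolic plane $W$. Every coset of $W$ contains a vector perpendicular to $W$, and hence contains vectors of every norm. So there are at least $Q^{n-d-2}-Q^d\ge Q^{n-d-3}$ possibilities for $gu$.
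\end{proof}

For $x\in GL(V)$, let $m_1\ge m_2\ge\cdots$ list the numbers
\[
\dim\ker(x-\xi)^j-\dim\ker(x-\xi)^{j-1}\qquad(\xi\in\Fb,\ j\ge1).
\]
Put $\delta(a)=m_1+\dots+m_a$ and $\gamma(x)=\sum m_i^2$. By the Jordan form, $\gamma(x)$ is the dimension of the algebra of matrices commuting with $x$, and
\begin{equation}\label{ker}
\dim\ker(x^a-\mu)\le\delta(|a|)\qquad(a\ne0,\ \mu\in\F_Q).
\end{equation}

\begin{lemma}\label{cent}
For uniform $x\in I$, the expectation of $Q^{\gamma(x)/\theta}$ is at most $Q^{O(n)}$.
\end{lemma}

\begin{proof}
There are at most $Q^{2n}$ conjugacy classes in $GL(V)$. So it suffices to show that $|\mathcal K\cap I|/|I|\le Q^{-\gamma/\theta+O(n)}$ for each class $\mathcal K$, where $x_0\in\mathcal K$ and $\gamma=\gamma(x_0)$.

Modulo its radical, the commuting algebra of $x_0$ is a product of matrix algebras whose degrees have sum at most $n$. Hence at least a proportion $2^{-n}$ of its elements are units, and $|C_{GL(V)}(x_0)|\ge Q^{\gamma-n}$. This settles the linear case.

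In the other cases, let $f$ be the number of $x_0$-invariant forms equivalent to the defining form. Counting pairs consisting of an element of $\mathcal K$ and such a form preserved by it gives
\[
|\mathcal K\cap I|/|I|=f/|C_{GL(V)}(x_0)|.
\]
Decompose $V$ into cyclic summands $V_j$, generated by vectors $v_j$, whose dimensions $\nu_1\ge\nu_2\ge\cdots$ are the degrees of the invariant factors. Then $\gamma=\sum(2j-1)\nu_j$. An invariant form is determined by the norms of the $v_j$ and the functionals $(\,\cdot\,,v_i)$ on $V_j$ for $i\le j$. Thus $\log_Qf\le n+\sum j\nu_j=(\gamma+3n)/2$, as required.
\end{proof}

We now prove the theorem. We may assume that $w$ is cyclically reduced and that $n\ge C\ell$ with $C$ large. At most $\ell$ generators occur in $w$, so passing from $I$ to $\Omega$ costs a factor of at most $Q^{2\ell}$. It is therefore enough to show that, for each scalar $\lambda$ and uniform generators in $I$,
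\begin{equation}\label{goal}
\PP(w=\lambda)\le Q^{-n^2/(\theta\ell)+O(n)}.
\end{equation}

Let $x$ be a most frequent generator, and let $L$ be the number of occurrences of $x^{\pm1}$. If $L=\ell$, then $w=\lambda$ implies $\delta(\ell)=n$ by \eqref{ker}. Hence $\gamma(x)\ge n^2/\ell$, and \eqref{goal} follows from Lemma \ref{cent}. Otherwise, after a cyclic rotation, write
\[
w=y_bx^{a_b}\cdots y_2x^{a_2}y_1x^{a_1},\qquad a_{b+1}=0,
\]
in one of two ways.
\begin{itemize}
\item If $L\le\ell/2$, then $b=\ell$, the $y_j$ are all the letters of $w$, and every $a_j$ is $0$.
\item If $L>\ell/2$, then $b=\ell-L$ and the $y_j$ are the letters other than $x^{\pm1}$. In this case we condition on the value of $x$.
\end{itemize}

We reveal the $y_j$ one vector at a time. For a letter $y$, let $D_y$ be the subspace on which $y$ is currently known. Revealing $u=yz$ adds $z$ to $D_y$ and $u$ to $D_{y^{-1}}$.

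A \emph{round} begins by choosing, by some fixed rule, a vector $u_0$ with $x^{a_1}u_0\notin D_{y_1}$. At step $p$ we reveal $u_p=y_px^{a_p}u_{p-1}$. The round \emph{halts at} $p<b$ if $x^{a_{p+1}}u_p$ then lies in $D_{y_{p+1}}$, and otherwise it continues. It \emph{halts at} $b$ if it reaches step $b$ and $u_b=\lambda u_0$. Thus each step applies a letter to a vector outside its known domain, and if $w=\lambda$ then every round halts.

Suppose that all known domains have dimension at most $d$ up to and including step $p$, where $\theta d\le n-3$. We claim that, given the previous rounds,
\begin{equation}\label{halt}
\PP(\text{the round halts at }p)\le Q^{-(n-\theta d)+\delta(|a_{p+1}|)+4}.
\end{equation}
Condition on everything before step $p$. If $p=b$, only one value of $u_p$ causes a halt. If $p<b$ and $y_{p+1}\ne y_p^{-1}$, then the updated domain $D_{y_{p+1}}$ does not depend on $u_p$, so at most $Q^d$ values do. If $y_{p+1}=y_p^{-1}$, then $a_{p+1}\neq0$, and halting means that $(x^{a_{p+1}}-\mu)u_p$ lies in the old domain for some $\mu\in\F_Q$. By \eqref{ker}, at most $Q^{1+d+\delta(|a_{p+1}|)}$ values have this property. Lemma \ref{witt} now gives \eqref{halt}.

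\medskip\noindent\emph{Case 1: $L\le\ell/2$.}
During round $t$ all known domains have dimension at most $t\ell/2$. Perform $T=\lfloor2(n-3)/(\theta\ell)\rfloor$ rounds. Since $\ell^T\le2^{2n}$,
\[
\PP(w=\lambda)\le\prod_{t=1}^T\ell\,Q^{-n+\theta t\ell/2+4}\le Q^{-n^2/(\theta\ell)+O(n)}.
\]

\medskip\noindent\emph{Case 2: $\ell/2<L<\ell$.}
Here $\sum|a_j|=L$. As in the classical cycle lemma, rotate $w$ so that it starts just after a minimum of the partial sums of $|a_j|-L/b$. Then $|a_1|+\dots+|a_p|\ge pL/b$ for all $p\le b$, and hence
\begin{equation}\label{rot}
L-|a_{p+1}|\ge pL/b\qquad(1\le p\le b).
\end{equation}
If the first $t$ rounds halt at $p_1,\dots,p_t$, put $R_t=n-\theta(p_1+\dots+p_t)$. Start a new round as long as $R_t\ge\theta b+3$, and let $T$ be the total number of rounds. There are at most $2^n$ possible sequences $(p_1,\dots,p_T)$. By \eqref{halt}, each has probability at most $Q^{4n-\Sigma}$, where
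\[
\Sigma=\sum_{t=1}^T\max\{0,\ R_t-\delta(|a_{p_t+1}|)\}.
\]

To bound $\Sigma$, define $\rho(s)=\sum_{i=1}^L\max(m_i,s)$ for $s\ge0$. Let $\tau(R)$ be the largest $s$ with $\rho(s)=R$, and put $\tau(R)=0$ if $R<\rho(0)$. The function $\tau$ is non-decreasing and $\tau(n)\le n/L$. For $0\le a\le L$ we have $\rho(s)-\delta(a)\ge(L-a)s$, and so
\[
\max\{0,R-\delta(a)\}\ge(L-a)\tau(R).
\]
Combining this with \eqref{rot} gives
\[
\Sigma\ge\frac L{\theta b}\sum_{t=1}^T(R_{t-1}-R_t)\,\tau(R_t).
\]
The last sum is a lower Riemann sum for $\tau$ on $[R_T,n]$, of mesh at most $\theta b$, and $R_T<\theta b+3$. It is therefore at least $\int_0^n\tau-(2\theta b+3)n/L$.

Put $M_i=\max(m_i,\tau(n))$ for $i\le L$, so that $\sum M_i=n$. By the Cauchy--Schwarz inequality,
\[
\int_0^n\tau(R)\,dR=\int_0^{\tau(n)}(n-\rho(s))\,ds=\frac12\sum_{i=1}^L(M_i^2-m_i^2)\ge\frac12\Big(\frac{n^2}L-\gamma(x)\Big).
\]
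As the integral is non-negative, $2b\le\ell$ and $L\le\ell$, we obtain
\[
\Sigma\ge\frac{2L}{\theta\ell}\int_0^n\tau-O(n)\ge\frac{n^2}{\theta\ell}-\frac{\gamma(x)}\theta-O(n).
\]
Hence $\PP(w=\lambda\mid x)\le Q^{-n^2/(\theta\ell)+\gamma(x)/\theta+O(n)}$. Averaging over $x$ with Lemma \ref{cent} gives \eqref{goal}, and the theorem is proved.

\section{Proof of Theorem \ref{long}}

We insert a variable unipotent element into each generator and examine the term of highest degree. One-parameter substitutions of this kind are used for $SL_2$ in \cite[Sec. 4]{GHSSV}, where B\'ezout's theorem is also applied to word varieties. Here the leading term will supply a number of independent equations proportional to $n$. We begin with two lemmas.

\begin{lemma}\label{bez}
Let $X\subseteq\Fb^{\,e}$ be defined by polynomials of degree at most $\ell$. Suppose that their homogeneous parts of degree $\ell$ have no common non-zero root in some linear subspace of dimension $s$. Then $|X\cap\F_q^e|\le\ell^sq^{e-s}$.
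\end{lemma}

\begin{proof}
The parts of degree $\ell$ define a cone of dimension at most $e-s$. This cone contains the directions at infinity of $X$, so $\dim X\le e-s$. Choose successively $s$ linear combinations of the polynomials, each not vanishing identically on any component of the zero set of the previous ones. By B\'ezout's theorem, $X$ lies in a union of irreducible varieties of dimension $e-s$ whose degrees have sum at most $\ell^s$.

An irreducible variety of dimension $d$ and degree $\Delta$ has at most $\Delta q^d$ points in $\F_q^e$. To see this, slice it by the $q$ hyperplanes on which a non-constant coordinate takes a value in $\F_q$, and use induction on $d$. The lemma follows.
\end{proof}

\begin{lemma}\label{cone}
Let $B_1,\dots,B_{\ell-1}$ be $m\times m$ matrices over $\Fb$ of rank at least $2s$, where $2s\le m$. Let $\overline{\mathcal A}$ be the space of all, of symmetric, or of alternating $m\times m$ matrices. Then $\overline{\mathcal A}$ has a subspace of dimension $s$ all of whose non-zero elements $A$ satisfy
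\[
AB_1AB_2\cdots B_{\ell-1}A\ne0.
\]
\end{lemma}

\begin{proof}
First, a bilinear form $\beta$ of rank at least $2j$ has a non-degenerate subspace of dimension $2j$. Indeed, restricting to a common complement of the left and right radicals, we may assume $\beta$ is non-degenerate. There is then a non-degenerate line, unless $\beta$ is alternating, in which case there is a non-degenerate plane. Pass to its right perpendicular space and repeat. This makes the Gram matrix block triangular, with invertible diagonal blocks of size 1 or 2. Some set of these blocks has total size $2j$, and it spans the required subspace.

Group the first $2s$ coordinates into $s$ consecutive pairs. Fix $i$ and a non-empty set $Y$ of pairs. Consider the condition on $g\in GL_m(\Fb)$ that the principal submatrix of $g^{\sf T}B_ig$ on $Y$ is invertible. It is Zariski open, and it is non-empty by the first paragraph. Choose $g$ satisfying all these finitely many conditions.

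Let $J=\left(\begin{smallmatrix}0&1\\ \pm1&0\end{smallmatrix}\right)$, with the minus sign in the alternating case. The matrices
\[
A=g\,{\rm diag}(z_1J,\dots,z_sJ,0)\,g^{\sf T}
\]
form a subspace of $\overline{\mathcal A}$ of dimension $s$. If $Y=\{j:z_j\ne0\}$ is non-empty, then the block on $Y$ of $g^{-1}(AB_1\cdots B_{\ell-1}A)g^{-\sf T}$ is a product of invertible matrices. So the product is non-zero.
\end{proof}

We keep the notation of Section 2, and may assume $\ell\le q/2$. Put $m=\lfloor n/2\rfloor-1$ and $s=\lfloor m/5\rfloor$. We define an injection $\iota:\F_Q^m\to V$ and a surjection $\pi:V\to\F_Q^m$ with $\pi\iota=0$. In the linear case take any such maps. Otherwise let $\iota$ send the standard basis to a basis $f_1,\dots,f_m$ of a totally singular subspace, and let $\pi(v)=((v,f_i))_{i\le m}$.

Let $\mathcal A$ be the $\F_q$-space of all, skew-hermitian, symmetric or alternating $m\times m$ matrices over $\F_Q$, in the linear, unitary, symplectic and orthogonal cases respectively. For $A\in\mathcal A$ put
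\[
u(A)=1+\iota A\pi.
\]
A direct calculation shows that $u(A)$ is a unipotent isometry with inverse $u(-A)$. It lies in $\Omega$; for orthogonal groups in characteristic 2 this holds because $A$ has even rank. An $\F_q$-basis of $\mathcal A$ is an $\Fb$-basis of one of the spaces $\overline{\mathcal A}$ in Lemma \ref{cone}, and we use it to give coordinates.

Choose $A\in\mathcal A$ and $g_i,h_i\in\Omega$ independently and uniformly. The elements $x_i=g_iu(A)h_i$, for $1\le i\le k$, are then independent and uniform in $\Omega$. We have
\[
w(x_1,\dots,x_k)=c_0\,u(\pm A)\,c_1\,u(\pm A)\cdots c_{\ell-1}\,u(\pm A)\,c_\ell,
\]
where the $c_j$ do not depend on $A$. Since $w$ is reduced, each $c_j$ with $0<j<\ell$ has one of the forms $h_ig_{i'}$ or $g_i^{-1}h_{i'}^{-1}$, or one of the forms $h_ih_{i'}^{-1}$ or $g_i^{-1}g_{i'}$ with $i\ne i'$. So it is uniform in $\Omega$. Put $B_j=\pi c_j\iota$.

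We claim that
\begin{equation}\label{rank}
\PP({\rm rank}\,B_j<2s)\le2Q^{3-s}.
\end{equation}
For uniform $g\in I$, reveal the columns of $g\iota$ in order. The $i$th column of $\pi g\iota$ depends on the earlier ones only if the $i$th column of $g\iota$ lies in a known subspace of dimension at most $n-m+i-1$. By Lemma \ref{witt}, for $i\le 2s$ this has probability at most $Q^{-m+2i+1}$. Summing over $i\le2s$ and multiplying by $|I:\Omega|\le Q^2$ gives \eqref{rank}.

Now fix the $g_i,h_i$, and suppose that every $B_j$ has rank at least $2s$. For $\lambda\in Z$, the entries of $w(x_1,\dots,x_k)-\lambda$ are polynomials of degree at most $\ell$ in the coordinates of $A$. Their parts of degree $\ell$ are the entries of
\[
\pm\,c_0\,\iota\,(AB_1A\cdots B_{\ell-1}A)\,\pi\,c_\ell .
\]
This matrix vanishes only if the product in brackets does. By Lemmas \ref{cone} and \ref{bez}, the probability over $A$ that $w=\lambda$ is at most $(\ell/q)^s$. Therefore
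\[
P_G(w)\le2\ell Q^{3-s}+n(\ell/q)^s\le(n+1)(\ell/q)^{s-4}.
\]
For large $n$ we have $n+1\le2^{s-4}$ and $s-4\ge n/11$, and Theorem \ref{long} follows.

\section{Deduction of Theorem \ref{girth}}

For any finite group $G$ and any $M>0$, the union bound gives
\begin{equation}\label{union}
\PP({\rm girth}\,\Gamma(G,S)\le M)\le2(2k)^M\max_{1\le|w|\le M}P_G(w).
\end{equation}
Let $G=Cl_n(q)$ and $y=q/n$.

Suppose that $y\ge2$, and take $M=\frac n{44}\log_{2k}y$. Then $2M/q\le y^{-1/2}$, so Theorem \ref{long} bounds the maximum in \eqref{union} by $y^{-n/22}$. The right hand side of \eqref{union} is thus at most $2y^{-n/44}$, which tends to 0 as $|G|\to\infty$.

If $y<2$, then $n\to\infty$. Take $M=n/(4C\log_22k)$, with $C$ as in Theorem \ref{short}. That theorem bounds the maximum by $|G|^{-1/n}$, which is at most $2^{-n/3}$ for large $n$. So the right hand side of \eqref{union} is at most $2^{1-n/12}$.

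In both cases $M\ge cn\log(2+y)/\log k$ for an absolute constant $c>0$.

\section{Proof of Proposition \ref{perm}}

A trajectory of length $\ell$ can meet itself in about $\ell^2$ ways, so a self-intersection is not an unlikely event once $\ell>\sqrt n$. The following lemma extracts more from the fact that the trajectory is closed.

Consider a closed walk $v_0,e_1,v_1,\dots,e_\ell,v_\ell=v_0$ in a graph, with loops and multiple edges allowed. Suppose that it never immediately retraces an edge in the opposite direction. Call a triple $(i,p,j)$ with $0\le i<p\le j\le\ell$ \emph{good} if $v_i=v_j$ and the edge $e_p$ occurs exactly once among $e_{i+1},\dots,e_j$.

\begin{lemma}\label{walk}
There is a probability measure $\mu$ on triples, depending only on $\ell$, such that for every such walk the good triples have measure at least $\omega=\ell^{-9/5}/27$.
\end{lemma}

\begin{proof}
Let $\mathcal T_1$ be the set of triples $(i,j,j)$. Let $\mathcal T_2$ consist of the triples $(i,j,j)$ with $j-i\le\ell^{4/5}$, together with the triples $(0,p,\ell)$. Let $\mathcal T_3$ be the set of all triples. These sets have sizes at most $\ell^2$, $2\ell^{9/5}$ and $\ell^3$. Let $\mu$ be the average of the uniform measures on them. It suffices to show that in one of the three sets the proportion of good triples is at least $\ell^{-9/5}/9$.

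Let $X$ be the graph traced by the walk, and put $K=|E(X)|-|V(X)|+1$. Exactly $K$ steps use a new edge to reach an old vertex, and each gives a good triple in $\mathcal T_1$. So we may assume that $K<\ell^{1/5}$.

A minimal closed subwalk has distinct edges. If it has length at most $\ell^{4/5}$, it gives a good triple in $\mathcal T_2$. So we may assume that every closed subwalk uses more than $\ell^{4/5}$ distinct edges.

Cut $X$ at $v_0$ and at all vertices of degree at least 3. Every other vertex has degree 2, so a count of degrees shows that this produces fewer than $3K$ arcs. The walk is a succession of complete traversals of arcs. Call an arc \emph{long} if it has at least $h=\ell^{3/5}/3$ edges. The other arcs have fewer than $3Kh<\ell^{4/5}$ edges in total, so every closed subwalk made of complete arcs contains a long arc.

If no long arc is traversed twice, then some $(0,p,\ell)\in\mathcal T_2$ is good. Otherwise choose two traversals of the same long arc $\alpha$ with as few steps between them as possible. Between them, $\alpha$ does not occur and no long arc occurs twice.

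If the two traversals have the same direction, let $i$ and $j$ be the times just after they cross a given edge of $\alpha$. Then $(i,j,j)$ is good. This gives a proportion at least $h/\ell^2\ge\ell^{-9/5}/3$ of $\mathcal T_1$.

If they have opposite directions, the walk between them, say from time $i_0$ to time $j_0$, is non-empty and closed. It therefore traverses some long arc $\alpha'\ne\alpha$ exactly once. The triple $(i_0-a,p,j_0+a)$ is good whenever $0\le a\le h$ and step $p$ belongs to this traversal of $\alpha'$. This gives a proportion at least $h^2/\ell^3=\ell^{-9/5}/9$ of $\mathcal T_3$.
\end{proof}

Write $w=w_\ell\cdots w_1$ and $t=\lfloor(1-\e)n/\ell\rfloor$; we may assume $t\ge1$. A tuple $\sigma\in S_n^k$ defines a graph on $\{1,\dots,n\}$, with an edge labelled $i$ from $v$ to $\sigma_i(v)$ for each $i$ and $v$. The \emph{trajectory} of $v$ is the walk with $v_0=v$ and $v_j=w_j(\sigma)v_{j-1}$. An edge and a position $j$ determine $v$, so each edge lies on at most $\ell$ trajectories.

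For a vertex $z$ and a triple $\kappa=(i,p,j)$, the \emph{circuit} of $(z,\kappa)$ is the walk from $z$ which reads the letters
\[
w_{p+1},\dots,w_j,\ w_{i+1},\dots,w_p
\]
in this order. Choose $t$ independent pairs $(z_a,\kappa_a)$, with $z_a$ uniform and $\kappa_a$ distributed according to $\mu$. Let $\mathcal E$ be the event that each of the $t$ circuits is closed, and that its last edge occurs neither earlier in that circuit nor in a previous one.

Fix the pairs, and reveal a uniform $\sigma$ along the circuits in order. On $\mathcal E$, the last step of each circuit is not yet revealed when it is taken. It then has at least $n-t\ell\ge\e n$ equally likely endpoints, and only one of them closes the circuit. Hence
\begin{equation}\label{upper}
\PP(\mathcal E)\le(\e n)^{-t}.
\end{equation}

Now fix $\sigma$ with $w(\sigma)=1$, so that every trajectory is closed. A \emph{sample} is a pair $(v,\kappa)$, where $v$ is uniform and $\kappa=(i,p,j)$ is drawn from $\mu$ conditioned on being good for the trajectory of $v$. In a sequence of independent samples, call a sample \emph{fresh} if its edge $e_p$ lies on none of the earlier trajectories. The $a$th sample is fresh with probability at least $(1-\ell/n)^{a-1}$.

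Take $T=\lceil(n/\ell)\log(1/\e)\rceil$ samples. The expected number of fresh ones is at least
\[
\frac n\ell\big(1-(1-\ell/n)^T\big)\ge(1-\e)\frac n\ell\ge t.
\]
So with probability at least $1/T$ there are at least $t$ fresh samples. They remain fresh when the other samples are deleted. Consequently $t$ independent samples are all fresh with probability at least $1/\big(T\binom Tt\big)\ge4^{-T}$.

If we instead draw each $\kappa$ from $\mu$ without conditioning, then by Lemma \ref{walk} all $t$ pairs are good and fresh with probability at least $\omega^t4^{-T}$. Replace each $(v,\kappa)$ by $(v_p,\kappa)$. This does not change the distribution, because $v\mapsto v_p$ is a bijection for each $p$. If the pairs were good and fresh, then the new pairs satisfy $\mathcal E$. Thus
\[
\PP(\mathcal E)\ge P_{S_n}(w)\,\omega^t4^{-T}.
\]
Since $T/t$ is bounded in terms of $\e$, comparison with \eqref{upper} proves the proposition.

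\section{Proof of Results \ref{sym}, \ref{rep} and \ref{growth}}

For Theorem \ref{sym}, take $M=\sqrt{n\log n/(80\log2k)}$, so that $(2k)^M=n^{n/(80M)}$. For large $n$ and $\ell\le M$, we have $C(\frac12)\ell^{9/5}/n\le n^{-1/11}$ and $\lfloor n/(2\ell)\rfloor\ge n/(3M)$. Proposition \ref{perm} therefore gives $P_{S_n}(w)\le n^{-n/(33M)}$. Also $P_{A_n}(w)\le2^kP_{S_n}(w)$. In both cases the right hand side of \eqref{union} tends to 0, which proves the theorem.

For Corollary \ref{rep}, let $w$ be the relation and let $\widetilde{\mathbf G}$ be the simply connected cover of $\mathbf G$. Then $\dim{\rm Hom}(H,\mathbf G)\le\dim X$, where $X\subseteq\widetilde{\mathbf G}^k$ is the variety on which $w$ is central. As $X$ is defined over $\mathbb Z$, its dimension in characteristic 0 equals its dimension in all large characteristics. So we may work in characteristic $p>0$.

For powers $q$ of $p$ we have $|X(\F_q)|=P_G(w)|\widetilde{\mathbf G}(\F_q)|^k$, where $G=Cl_n(q)$ is the corresponding split simple group and $r\le n\le2r+1$. By the Lang--Weil estimate \cite{LW}, $|X(\F_q)|\ge\frac12q^{\dim X}$ for infinitely many such $q$. Apply Theorems \ref{short} and \ref{long} and let $q\to\infty$. The codimension of $X$ is then at least $(\frac1\ell-\frac Cn)\dim\mathbf G$ and at least $n/11$. This gives the corollary.

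Finally, each subgroup of index $n$ in $H$ is the stabilizer of the point 1 in exactly $(n-1)!$ transitive actions on $\{1,\dots,n\}$. Hence there are at most $n\,(n!)^{k-1}P_{S_n}(w)$ such subgroups. Corollary \ref{growth} follows from Proposition \ref{perm}, as $\e$ is arbitrary.

\end{document}
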